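\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Piercing Number of Random Boxes]{The Piercing Number of Random Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ independent random boxes in $[0,1]^d$, each side of each box being the interval between two independent uniform points. Let $\tau_n$ be the least number of points needed to pierce all of the boxes. Tran proved that with high probability the order of $\tau_n$ lies between $\sqrt n(\log n)^{d/2-1}$ and $\sqrt n(\log n)^{d/2-1}\log\log n$. We show that the lower bound is the true order in every dimension $d\ge2$. We also find the order of the piercing number for a one-parameter family of distributions of boxes, and for random dyadic boxes of a given volume. The upper bounds rest on a general criterion for random subfamilies of a regular set system, which is proved by planting a piercing set and estimating a truncated second moment.
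\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $d\ge2$ be fixed. By a \emph{box} we mean a product of $d$ subintervals of $[0,1]$. A set of points \emph{pierces} a family of boxes if every box in the family contains one of the points. The \emph{piercing number} of the family is the least size of such a set. A \emph{random box} has $d$ independent sides, each of which is the closed interval between two independent uniform points of $[0,1]$. Denote by $\tau_n$ the piercing number of $n$ independent random boxes. Since pairwise intersecting boxes have a common point, $\tau_n$ is also the least number of cliques needed to cover the vertices of their intersection graph. All logarithms are to the base 2.

How fast does $\tau_n$ grow? Tran \cite{Tr} proved that there are constants $c,C>0$, depending on $d$, such that with probability tending to 1,
\begin{equation}\label{tran}
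c\sqrt n(\log n)^{\frac d2-1}\le\tau_n\le C\sqrt n(\log n)^{\frac d2-1}\log\log n.
\end{equation}
We will close the gap in \eqref{tran} by removing the factor $\log\log n$.

To see where the difficulty lies, let $\varphi_n=\sqrt n(\log n)^{d/2-1}$. A deterministic set of $O(\varphi_n)$ points pierces every box of volume at least $1/\varphi_n$. However, the number of random boxes of smaller volume is of order $\varphi_n\log n$. Thus the remaining points must each take care of order $\log n$ small boxes on average, and almost no box may be left over. We do not construct such points. Instead we choose the points first, plant the boxes around them, and compare the planted family with a truly random one.

The comparison works for a general set system. Let $V$ be a finite set and let $\mathcal E$ be a nonempty family of nonempty subsets of $V$. Assume that every $E\in\mathcal E$ has $|V|/N$ elements, and that every $v\in V$ belongs to exactly $D$ members of $\mathcal E$. A \emph{configuration} is a vector $\mu=(\mu_E)_{E\in\mathcal E}$ of nonnegative integers; we think of $\mu_E$ as the number of copies of $E$. Let $\tau(\mu)$ be the least size of a subset of $V$ which meets every $E$ with $\mu_E\ge1$. For $p>0$, let $P_p$ be the measure under which the $\mu_E$ are independent Poisson random variables with mean $p$.

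Fix a positive integer $K$, and define
\begin{equation}\label{betarho}
\beta=\frac{pN}K,\qquad
\rho(v,w)=\frac{\beta^2}p\,\big|\{E\in\mathcal E: v,w\in E\}\big|,\quad v,w\in V.
\end{equation}
A \emph{star at $v$} is a random configuration whose coordinates are independent, Poisson with mean $\beta$ if $v\in E$, and zero if $v\notin E$. The sum of $K$ stars is pierced by their centers. The choice of $\beta$ gives this sum the same mean as $P_p$ when the centers are uniform.

We will discard stars which are too crowded. Given a \emph{cutoff function} $k:V\times V\to\{1,2,\dots\}$, call a configuration $\sigma$ \emph{admissible at $v$} if $\sigma_E=0$ whenever $v\notin E$, and
\begin{equation}\label{adm}
\sum_{E\ni w}\sigma_E\le k(v,w),\quad\text{for all } w\in V.
\end{equation}

\begin{proposition}\label{plant}
Assume that $K$ and $k$ satisfy the following two conditions.

\noindent i. For every $v\in V$, a star at $v$ is admissible at $v$ with probability at least $\frac12$;

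\noindent ii. For every $w\in V$,
$$
\frac K{|V|}\sum_{v\in V}\ \sum_{j=2}^{k(v,w)}\frac{\rho(v,w)^j}{j!}\le1.
$$
Then $P_p(\tau\le K)\ge\frac14(8e)^{-K}$.
\end{proposition}

This probability is exponentially small, but the exponent is proportional to the number of points, and not to the much larger number of sets. Since $\tau$ is subadditive, an inequality of Talagrand \cite{Ta} turns such a bound into one that holds with high probability.

\begin{corollary}\label{boost}
Under the conditions of Proposition \ref{plant},
$$
P_p(\tau\ge12K)\le16\cdot2^{-K}.
$$
\end{corollary}

Truncating the second moment of a likelihood ratio is a standard device in hypothesis testing; see \cite{IS}. The idea of combining an exponentially small second moment bound with a concentration inequality goes back to Frieze \cite{F}.

Our main theorem covers a family of distributions. For real $\kappa>1$, a \emph{$\kappa$-box} has $d$ independent sides $[x,y]$, where $(x,y)$ has density $\kappa(\kappa-1)(y-x)^{\kappa-2}$ on $\{0\le x<y\le1\}$. If $\kappa$ is an integer, this is the smallest box containing $\kappa$ independent uniform points of the cube. In particular, a random box is a $2$-box. Let $\tau_n^{(\kappa)}$ denote the piercing number of $n$ independent $\kappa$-boxes.

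\begin{theorem}\label{main}
Let $d\ge2$.

\noindent a. There exist $c,C>0$, depending only on $d$, such that
$$
\lim_{n\to\infty}\mathbb P\Big(c\sqrt n(\log n)^{\frac d2-1}\le\tau_n\le C\sqrt n(\log n)^{\frac d2-1}\Big)=1.
$$
The expectation of $\tau_n$ is also of order $\sqrt n(\log n)^{\frac d2-1}$.

\noindent b. Let $\kappa>1$ and let $\varphi_n=\big(n(\log n)^{d-2}\big)^{1/\kappa}$. There exist $c,C>0$, depending only on $d$ and $\kappa$, such that for all large $n$,

\noindent i. $\mathbb P(\tau_n^{(\kappa)}<c\varphi_n)\le n^{-c}$;

\noindent ii. $\mathbb P(\tau_n^{(\kappa)}>C\varphi_n)\le\exp(-n^c)$.
\end{theorem}

We deduce Theorem \ref{main} from a result on boxes of a single volume. A \emph{dyadic interval} is a subinterval of $[0,1)$ of the form $[i2^{-s},(i+1)2^{-s})$, with $i,s\ge0$ integers. A \emph{dyadic box} is a product of $d$ dyadic intervals, and it has \emph{level} $m$ if its volume is $2^{-m}$. Take a Poisson number of copies of each dyadic box of level $m$, independently and with mean $qm^{2-d}$. Let $\tau_{m,q}$ denote the piercing number of the resulting family.

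\begin{theorem}\label{dyadic}
Let $d\ge2$. There exist $c,C>0$, depending only on $d$, such that for all $m\ge1$ and $2^{-m}\le q\le\frac12$,

\noindent i. $\mathbb P\big(\tau_{m,q}<c\,2^mq\log\frac1q\big)\le2e^{-cm}$;

\noindent ii. $\mathbb P\big(\tau_{m,q}>C\,2^mq\log\frac1q\big)\le16\cdot2^{-2^mq}$.
\end{theorem}

\noindent\textbf{Remark.} The lower bound in part (a) of Theorem \ref{main} is Tran's; we prove it again because it is a special case of (b-i). Changing one box changes $\tau_n$ by at most 1, so $\mathrm{Var}(\tau_n)\le n$ by the Efron--Stein inequality. Hence $\tau_n/\mathbb E\tau_n\to1$ in probability when $d\ge3$. We do not know whether $\mathbb E\tau_n/(\sqrt n(\log n)^{d/2-1})$ converges, and our proof gives no efficient way of finding the points.

There are two natural lower bounds for a piercing number. We now explain what the known results about each of them give for random boxes.

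\medskip

\noindent\textit{Example 1.} The \emph{packing number} $\nu$ of a family is the largest size of a pairwise disjoint subfamily. For intervals it equals the piercing number, and for $n$ random intervals it is asymptotic to $2\sqrt{n/\pi}$ \cite{JSW}. Coffman, Lueker, Spencer and Winkler \cite{CLSW} proved that the expected packing number of $n$ random rectangles is of order $\sqrt n$. The passage to dyadic boxes, which we also use, appears in their work. The recent preprint \cite{Lin} proves that every finite family of rectangles can be pierced by $O(\nu)$ points. Together these two results give the order of $\mathbb E\tau_n$ for $d=2$. Thus the new content of Theorem \ref{main}-a is the case $d\ge3$. No linear inequality is available there: Tomon \cite{To} constructed families of boxes whose piercing number is at least of order $\nu(\log\nu/\log\log\nu)^{d-2}$.

\medskip

\noindent\textit{Example 2.} The \emph{fractional piercing number} $\tau^*$ is the least total mass of a measure which gives mass at least 1 to every box of the family. The weak $\epsilon$-nets of Ezra \cite{E} show that every finite family of boxes can be pierced by $O(\tau^*\log\log\tau^*)$ points. For random boxes, this loses the same factor as \eqref{tran}. Our proof of (b-i) finds a subfamily of at least $c\varphi_n\log n$ boxes in which no point is covered more than $C\log n$ times, so it is in fact a lower bound for $\tau^*$. Consequently, for random boxes, the ratio of the piercing number to $\tau^*$ is bounded with high probability in every fixed dimension.

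\medskip

Proposition \ref{plant} and Corollary \ref{boost} are proved in section 2. In section 3 we derive Theorem \ref{main} from Theorem \ref{dyadic}, and in section 4 we prove Theorem \ref{dyadic}. The lower bound there is a first moment estimate, and the planar upper bound is a short counting argument. The main work is the upper bound for $d\ge3$, which uses Corollary \ref{boost} with a cutoff function adapted to all scales.

\section{Proof of Proposition \ref{plant} and Corollary \ref{boost}}

\noindent\textit{Proof of Proposition \ref{plant}.}
Let $\ell=\beta D$, which is the expected number of sets in a star. Counting incidences gives $|\mathcal E|=ND$. Therefore, by \eqref{betarho},
\begin{equation}\label{means}
p|\mathcal E|=K\ell,\qquad
\frac1{|V|}\sum_{v\in V}\rho(v,w)=\frac{\beta^2D}{pN}=\frac\ell K,\quad w\in V.
\end{equation}
For $\mathbf v=(v_1,\dots,v_K)\in V^K$, let $S_1,\dots,S_K$ be independent stars at $v_1,\dots,v_K$, and define
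$$
Q_{\mathbf v}(\mu)=\mathbb P\big(S_1+\dots+S_K=\mu,\ \text{and $S_a$ is admissible at $v_a$ for all $a$}\big).
$$
The measure $Q_{\mathbf v}$ is supported on $\{\tau\le K\}$. By condition (i), its total mass is at least $2^{-K}$.

Write $\exp_k(x)=\sum_{j=0}^kx^j/j!$, and let
$$
\Gamma(v,w)=\exp_{k(v,w)}\big(\rho(v,w)\big).
$$
The second moment is controlled by the next lemma, which we prove once the proposition has been established.

\begin{lemma}\label{overlap}
For all $\mathbf v,\mathbf w\in V^K$,
\begin{equation}\label{pair}
\sum_\mu\frac{Q_{\mathbf v}(\mu)Q_{\mathbf w}(\mu)}{P_p(\mu)}\le e^{-K\ell}\prod_{a=1}^K\prod_{b=1}^K\Gamma(v_a,w_b).
\end{equation}
\end{lemma}

The average of the right hand side of \eqref{pair} over $\mathbf w\in V^K$ is $F(\mathbf v)^K$, where
$$
F(\mathbf v)=\frac1{|V|}\sum_{w\in V}e^{-\ell}\prod_{a=1}^K\Gamma(v_a,w).
$$
Since $k\ge1$, it follows from \eqref{means} and condition (ii) that
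$$
\frac1{|V|}\sum_{v\in V}\Gamma(v,w)\le1+\frac{\ell+1}K,\quad w\in V.
$$
Hence the average of $F$ over $V^K$ is at most $e^{-\ell}(1+\frac{\ell+1}K)^K\le e$. By Markov's inequality, the set $G=\{\mathbf v\in V^K:F(\mathbf v)\le2e\}$ contains at least half of $V^K$.

Now let $Q=|V|^{-K}\sum_{\mathbf v\in G}Q_{\mathbf v}$. This measure is supported on $\{\tau\le K\}$ and has total mass at least $2^{-K-1}$. We expand $Q^2$ as a sum over $\mathbf v,\mathbf w\in G$, apply Lemma \ref{overlap}, and then extend the sum over $\mathbf w$ to all of $V^K$. This gives
$$
\sum_\mu\frac{Q(\mu)^2}{P_p(\mu)}\le|V|^{-K}\sum_{\mathbf v\in G}F(\mathbf v)^K\le(2e)^K.
$$
By the Cauchy--Schwarz inequality,
$$
4^{-K-1}\le\Big(\sum_{\mu:\,\tau(\mu)\le K}Q(\mu)\Big)^2\le P_p(\tau\le K)\,(2e)^K,
$$
and the proposition follows. \hfill$\square$

\medskip

\noindent\textit{Proof of Lemma \ref{overlap}.}
By \eqref{means},
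$$
P_p(\mu)=e^{-K\ell}\prod_E\frac{p^{\mu_E}}{\mu_E!},\qquad
Q_{\mathbf v}(\mu)=e^{-K\ell}\sum_\sigma\prod_{a,E}\frac{\beta^{\sigma_{a,E}}}{\sigma_{a,E}!}.
$$
Here the sum runs over all $\sigma=(\sigma_1,\dots,\sigma_K)$ such that $\sigma_a$ is admissible at $v_a$ for each $a$, and $\sum_a\sigma_a=\mu$. Write $Q_{\mathbf w}(\mu)$ in the same way as a sum over $\sigma'$. Then the left hand side of \eqref{pair} equals
\begin{equation}\label{expanded}
e^{-K\ell}\sum_\mu\sum_{\sigma,\sigma'}\prod_E\Big(\frac{\beta^2}p\Big)^{\mu_E}
\frac{\mu_E!}{\prod_a\sigma_{a,E}!\,\prod_b\sigma'_{b,E}!}.
\end{equation}
For each $E$ we have
\begin{equation}\label{tables}
\frac{\mu_E!}{\prod_a\sigma_{a,E}!\,\prod_b\sigma'_{b,E}!}=\sum\prod_{a,b}\frac1{n_{a,b,E}!},
\end{equation}
where the sum runs over the nonnegative integer matrices $(n_{a,b,E})_{a,b}$ with row sums $\sigma_{a,E}$ and column sums $\sigma'_{b,E}$. Indeed, after multiplication by $\mu_E!$, both sides count the pairs of maps from $\{1,\dots,\mu_E\}$ to $\{1,\dots,K\}$ whose fibers have the prescribed sizes.

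Substitute \eqref{tables} in \eqref{expanded}. The array $(n_{a,b,E})$ determines $\mu$, $\sigma$ and $\sigma'$, so we obtain $e^{-K\ell}$ times a sum, over distinct arrays, of the terms
$$
\prod_{a,b,E}\frac{(\beta^2/p)^{n_{a,b,E}}}{n_{a,b,E}!}.
$$
Every array which occurs has two properties. First, $n_{a,b,E}=0$ unless $E$ contains both $v_a$ and $w_b$. Second, by \eqref{adm},
$$
\sum_En_{a,b,E}\le\sum_{E\ni w_b}\sigma_{a,E}\le k(v_a,w_b).
$$
We get an upper bound by summing over all arrays with these two properties. That sum factors over the pairs $(a,b)$. By the multinomial theorem and \eqref{betarho}, the factor corresponding to $(a,b)$ is $\Gamma(v_a,w_b)$. \hfill$\square$

\medskip

\noindent\textit{Proof of Corollary \ref{boost}.}
We use the case of two points in \cite[Theorem 3.1.1]{Ta}, which states the following. Let $P$ be a product probability measure on a finite product space, let $\mathcal A$ be a nonempty subset, and let
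$$
f(x)=\min_{y,z\in\mathcal A}\big|\{i:x_i\notin\{y_i,z_i\}\}\big|.
$$
Then $P(f\ge u)\le2^{-u}P(\mathcal A)^{-2}$ for all $u\ge0$.

The function $\tau$ depends only on the indicators $x_E=1_{\{\mu_E\ge1\}}$, which are IID under $P_p$. Apply the inequality on $\{0,1\}^{\mathcal E}$, with $\mathcal A=\{\tau\le K\}$. Given $x$, choose $y,z\in\mathcal A$ attaining the minimum. All but at most $f(x)$ of the sets present in $x$ are present in $y$ or in $z$. Piercing the exceptional sets one at a time gives $\tau(x)\le2K+f(x)$. Since $(8e)^2<2^9$, Proposition \ref{plant} yields
$$
P_p(\tau\ge12K)\le P_p(f\ge10K)\le2^{-10K}\cdot16\,(8e)^{2K}\le16\cdot2^{-K}.
$$
\hfill$\square$

\section{Proof of Theorem \ref{main}}

Part (a) follows from part (b) with $\kappa=2$; for the expectation, use also that $0\le\tau_n\le n$. In this section, constants may depend on $d$ and $\kappa$, and $n$ is large.

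We record some elementary facts. If $Z$ is Poisson with mean $\lambda$ and $j\ge1$ is an integer, then
\begin{equation}\label{poisson}
\mathbb P(Z\ge j)\le\Big(\frac{e\lambda}j\Big)^j,\qquad
\mathbb P\Big(Z\le\frac\lambda2\Big)\le e^{-\lambda/8},\qquad
\mathbb P(Z\ge2\lambda)\le\Big(\frac e4\Big)^\lambda.
\end{equation}
A dyadic box of level $m$ has side lengths $2^{-s_1},\dots,2^{-s_d}$, with $s_1+\dots+s_d=m$. We call $s=(s_1,\dots,s_d)$ its \emph{shape}. The $2^m$ boxes of each shape partition $[0,1)^d$. For $m\ge1$, the number of shapes, $D_m=\binom{m+d-1}{d-1}$, satisfies
\begin{equation}\label{shapes}
\frac{m^{d-1}}{(d-1)!}\le D_m\le(2m)^{d-1}.
\end{equation}
Finally, if $I$ is a side of a $\kappa$-box and $J\subset[0,1]$ is an interval, then integrating the density gives
\begin{equation}\label{contain}
\mathbb P(I\subset J)=|J|^\kappa.
\end{equation}
Let $B_1,B_2,\dots$ be independent $\kappa$-boxes, the first $n$ of which define $\tau_n^{(\kappa)}$.

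\medskip

\noindent\textit{Proof of (b-i).}
Replace each side of each $B_i$ by the shortest dyadic interval containing it; this is almost surely well defined. Call the result the \emph{outer box} of $B_i$. A set which pierces the $B_i$ also pierces their outer boxes. By \eqref{contain}, a side is replaced by a given dyadic interval $J$ with probability $(1-2^{1-\kappa})|J|^\kappa$.

Let $Z$ be Poisson with mean $\frac n2$, independent of the boxes. By \eqref{poisson}, $Z\le n$ except with probability at most $(e/4)^{n/2}$. Among the outer boxes of $B_1,\dots,B_Z$, the numbers of copies of the dyadic boxes of level $m$ are independent and Poisson. Their mean is $b_1n2^{-\kappa m}$, where $b_1=\frac12(1-2^{1-\kappa})^d$.

Take $m=\lfloor\log(\varphi_n/L)\rfloor$, where $L$ is a large constant. Then $m\ge\frac1{2\kappa}\log n$, and so
$$
b_1n2^{-\kappa m}m^{d-2}\ge b_1L^\kappa(2\kappa)^{2-d}\ge\frac12.
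$$
Thus the piercing number of these outer boxes stochastically dominates $\tau_{m,1/2}$. Since $2^m\ge\varphi_n/(2L)$, part (i) of Theorem \ref{dyadic} gives (b-i). \hfill$\square$

\medskip

\noindent\textit{Proof of (b-ii).}
This time replace each side $I$ of each $B_i$ by the longest dyadic interval $J$ contained in $I$, taking the leftmost one in case of a tie. Call the result the \emph{inner box} of $B_i$. It suffices to pierce the inner boxes. By maximality, $|I|<4|J|$, so $I$ lies in the interval of length $7|J|$ concentric with $J$. By \eqref{contain}, the inner box equals a given dyadic box of level $m$ with probability at most $7^{\kappa d}2^{-\kappa m}$.

Now let $Z$ be Poisson with mean $2n$, independent of the boxes. Then $Z\ge n$ except with probability at most $e^{-n/4}$. Among the inner boxes of $B_1,\dots,B_Z$, the numbers of copies of the dyadic boxes are independent and Poisson. At level $m$ their means are at most $b_2n2^{-\kappa m}$, where $b_2=2\cdot7^{\kappa d}$.

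Let $L\ge1$ be a large constant, and set
$$
m_0=\lceil\log(L\varphi_n)\rceil,\qquad\gamma=\frac{1+\kappa}2,\qquad j_0=\Big\lfloor\frac{m_0}{2\gamma}\Big\rfloor.
$$
Note that $1<\gamma<\kappa$, and that $n^{1/\kappa}\le2^{m_0}\le n$. We pierce three ranges of levels separately.

The levels $m<m_0$ require only $O(2^{m_0})$ points, by the following well-known property of Halton's sequence (see \cite{RT}). We recall its proof at the end of the section.

\begin{lemma}\label{halton}
There is a constant $C_d$ such that for each $\eta\in(0,1]$, some set of at most $C_d/\eta$ points pierces all dyadic boxes of volume at least $\eta$.
\end{lemma}

Next consider $m=m_0+j$, with $0\le j\le j_0$. Since $m\le(j+1)\log n$, we have
$$
b_2n2^{-\kappa m}m^{d-2}\le b_2L^{-\kappa}(j+1)^{d-2}2^{-\kappa j}\le q_j,\quad\text{where } q_j=2^{-1-\gamma j},
$$
provided that $L$ is large enough. Thus the piercing number of the inner boxes of level $m$ is stochastically dominated by $\tau_{m,q_j}$. We have $q_j\le\frac12$ and $2^mq_j\ge2^{m_0/2-1}\ge1$, so part (ii) of Theorem \ref{dyadic} applies. Except with probability at most $16(j_0+1)2^{-2^{m_0/2-1}}$, the number of points needed for all of these levels is at most
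$$
C\sum_{j=0}^{j_0}2^{m_0+j}q_j\log\frac1{q_j}\le C\,2^{m_0}\sum_{j=0}^\infty(1+\gamma j)2^{-(\gamma-1)j}=O(2^{m_0}).
$$

Finally, we use one point for each inner box of level greater than $m_0+j_0$. The number of these boxes is Poisson. By \eqref{shapes} and the inequality $n\le2^{\kappa m_0}$, its mean is at most
$$
\sum_{m>m_0+j_0}b_2n2^{-(\kappa-1)m}(2m)^{d-1}=O\big(2^{m_0}2^{-(\kappa-1)j_0}m_0^{d-1}\big)=o(2^{m_0}).
$$
By \eqref{poisson}, the number is less than $2^{m_0}$, except with probability at most $2^{-2^{m_0}}$.

Altogether we have used $O(2^{m_0})=O(\varphi_n)$ points. Since $2^{m_0}\ge n^{1/\kappa}$, the exceptional probabilities add up to at most $\exp(-n^c)$ for some $c>0$. \hfill$\square$

\medskip

\noindent\textit{Proof of Lemma \ref{halton}.}
Let $\pi_1,\dots,\pi_d$ be the first $d$ primes. If an integer $t\ge0$ has the expansion $t=\sum_{j\ge0}t_j\pi_i^j$ in base $\pi_i$, let $\psi_i(t)=\sum_{j\ge0}t_j\pi_i^{-j-1}$. Consider a dyadic box with side lengths $\lambda_1,\dots,\lambda_d$ and volume at least $\eta$. Its $i$-th side contains an interval $[a\pi_i^{-s_i},(a+1)\pi_i^{-s_i})$, with $a,s_i\ge0$ integers and $\pi_i^{s_i}\le2\pi_i/\lambda_i$. The number $\psi_i(t)$ lies in this interval exactly when $t$ lies in a certain residue class modulo $\pi_i^{s_i}$. By the Chinese remainder theorem, the box contains $(\psi_1(t),\dots,\psi_d(t))$ for some $t$ with $0\le t<\eta^{-1}\prod_i(2\pi_i)$. \hfill$\square$

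\section{Proof of Theorem \ref{dyadic}}

In this section, constants depend only on $d$. Write
$$
N=2^m,\qquad D=D_m,\qquad p=qm^{2-d},\qquad r=\log\frac1q.
$$
Then $1\le r\le m$ and $Nq\ge1$.

Let $V=\{0,2^{-m},\dots,1-2^{-m}\}^d$. Rounding the coordinates of a point of $[0,1)^d$ down to multiples of $2^{-m}$ does not change the set of dyadic boxes of level $m$ which contain it. Thus we may pierce with points of $V$, and identify each such box with its intersection with $V$. Every box contains $|V|/N$ points of $V$, and every point lies in $D$ boxes, one of each shape. We are therefore in the setting of Proposition \ref{plant}, and $\tau_{m,q}$ has the distribution of $\tau$ under $P_p$.

\medskip

\noindent\textit{Proof of (i).}
We count boxes with multiplicity. By \eqref{shapes}, the number of boxes containing a given $v\in V$ is Poisson with mean $pD\le2^{d-1}qm$. Let $j=\lceil3\cdot2^dm/r\rceil$. By \eqref{poisson} and the inequality $qr\le2\sqrt q$, the probability that $v$ lies in at least $j$ boxes is at most
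$$
\Big(\frac{qr}2\Big)^j\le q^{j/2}\le2^{-3\cdot2^{d-1}m}\le2^{-(d+1)m}.
$$
Since $|V|=2^{dm}$, every point lies in fewer than $j$ boxes, except with probability at most $2^{-m}$.

The total number of boxes is Poisson with mean $pND\ge Nqm/(d-1)!$. By \eqref{poisson}, it is at least half of its mean, except with probability at most $\exp(-m/(8(d-1)!))$. Outside of these two exceptional events, using $j\le6\cdot2^dm/r$, we obtain
$$
\tau_{m,q}\ge\frac{pND}{2j}\ge\frac{Nqr}{12\cdot2^d(d-1)!}.
$$
\hfill$\square$

\medskip

\noindent\textit{Proof of (ii) for $d=2$.}
Here $p=q$. Order the dyadic rectangles of level $m$ by declaring that $I\times J\preceq I'\times J'$ if $I\supset I'$ and $J\subset J'$. Since the areas are equal, two of these rectangles intersect if and only if they are comparable. Moreover, the rectangles in a chain have a common point. By Dilworth's theorem \cite{D}, a finite partially ordered set whose largest antichain has size $\nu$ is a union of $\nu$ chains. Hence $\tau_{m,q}$ equals the largest size of a pairwise disjoint subfamily.

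We now use the halving argument familiar from dyadic tilings (see \cite{JRS}). Let $\mathcal F$ be a pairwise disjoint family of dyadic rectangles of level $m$, and let $T$ be a dyadic rectangle of level less than $m$. A member of $\mathcal F$ with the full width of $T$ and one with the full height of $T$ cannot both lie in $T$, since they would be distinct and would intersect. Therefore one of the two ways of halving $T$ cuts no member of $\mathcal F$ contained in $T$.

Let $t=\lfloor r\rfloor$. Starting from the unit square and halving for $m-t$ rounds, we obtain a tiling by rectangles of level $m-t$ such that each member of $\mathcal F$ lies in a tile. The procedure makes fewer than $2^{m-t}\le2Nq$ binary choices, so at most $2^{2Nq}$ tilings can arise.

For a fixed tiling, exactly $N(t+1)$ dyadic rectangles of level $m$ lie in a tile. The number of copies of these rectangles in the random family is Poisson, with mean at most $2Nqr$. Let $K=\lceil12Nqr\rceil$. A union bound over the tilings, along with \eqref{poisson}, gives
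$$
\mathbb P(\tau_{m,q}\ge K)\le2^{2Nq}\Big(\frac e6\Big)^K\le2^{-Nq}.
$$
\hfill$\square$

\medskip

\noindent\textit{Proof of (ii) for $d\ge3$.}
Let $H\ge8$ be a large constant, to be chosen below, and set
$$
h=\lceil Hr\rceil,\qquad A=3\cdot4^dH,\qquad K=\lceil ANqr\rceil.
$$
Then $Hr\le h\le2Hr$ and $Nq\le K\le2ANqr$. By Corollary \ref{boost}, it suffices to find a cutoff function which satisfies the two conditions of Proposition \ref{plant}. From \eqref{betarho} we have
\begin{equation}\label{betabound}
\beta\le\frac{m^{2-d}}{Ar},\qquad\frac{\beta^2}p\le\frac{m^{2-d}}q.
\end{equation}

We first describe the boxes containing two given points $v,w\in V$. For $1\le l\le d$, let $g_l\in\{0,\dots,m\}$ be the length of the longest common initial string in the $m$-digit binary expansions of the $l$-th coordinates of $v$ and $w$. Define
$$
u=u(v,w)=g_1+\dots+g_d-m,
$$
so that $u\le(d-1)m$. The box of shape $s$ containing $v$ also contains $w$ if and only if $s_l\le g_l$ for all $l$. There is no such shape if $u<0$. If $u\ge0$, every such shape satisfies
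\begin{equation}\label{common}
g_l-u\le s_l\le g_l,\quad1\le l\le d.
\end{equation}
A shape is determined by its first $d-1$ coordinates, so there are at most $(u+1)^{d-1}$ such shapes. Using \eqref{betabound} and $u+1\le dm$, we obtain for $u\ge0$,
\begin{equation}\label{rhobound}
\rho(v,w)\le\frac{m^{2-d}(u+1)^{d-1}}q\le\frac{d^{d-2}(u+1)}q.
\end{equation}
For fixed $w$, the proportion of $v\in V$ with a given vector $(g_1,\dots,g_d)$ is at most $2^{-(g_1+\dots+g_d)}$. At most $(m+1)^{d-1}$ vectors have a given sum. Thus, for every $j\ge0$,
\begin{equation}\label{utail}
\frac{|\{v\in V:u(v,w)=j\}|}{|V|}\le(2m)^{d-1}2^{-m-j}.
\end{equation}

We define the cutoff function by
$$
k(v,w)=2^i,\quad\text{where $i\ge0$ is the least integer with } u(v,w)<2^ih.
$$
Then $k(v,w)=1$ if $u<h$, and $k(v,w)\le2u/h$ if $u\ge h$.

\smallskip

We now verify condition (i). A star at $v$ assigns independent Poisson weights of mean $\beta$ to the shapes. Fix $i\ge0$, and let $z=2^ih$ and $t=\min(z/m,1)$. A \emph{block of scale $i$} is a set of shapes of the form
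$$
\{s:a_lz\le s_l<(a_l+2)z,\ \text{for } 1\le l\le d-1\},
$$
where the $a_l$ are integers in $[0,m/z]$. If $k(v,w)=2^i$, then $u<z$. By \eqref{common}, the shapes of the boxes containing both $v$ and $w$ then lie in a single block of scale $i$. Hence the star is admissible if, for every $i$, each block of scale $i$ has total weight at most $2^i$.

There are at most $(2/t)^{d-1}$ blocks of scale $i$, and each contains at most $(2tm)^{d-1}$ shapes. By \eqref{betabound} and the inequality $tm\le z\le2^{i+1}Hr$, the total weight of a block is Poisson with mean at most
$$
\frac{2^{d-1}t^{d-1}m}{Ar}\le\frac{2^{d+i}Ht^{d-2}}A=\frac{2^{i-d}\,t^{d-2}}3.
$$
Apply \eqref{poisson} with $j=2^i+1$, and note that $j\ge2$. The probability that some block of scale $i$ has total weight greater than $2^i$ is at most
$$
\Big(\frac2t\Big)^{d-1}\big(2^{-d}t^{d-2}\big)^j\le2^{d-1-dj}\,t^{d-3}\le2^{d-1-dj}.
$$
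In the last step we used $d\ge3$. Different scales give different values of $j$, so the star fails to be admissible with probability at most $\sum_{j\ge2}2^{d-1-dj}\le\frac12$. This proves condition (i).

\smallskip

We turn to condition (ii). Fix $w$. If $u(v,w)<h$, then $k(v,w)=1$, and the inner sum in condition (ii) is empty. Suppose that $u=u(v,w)\ge h$, and write $k=k(v,w)$ and $\rho=\rho(v,w)$. For any $x\in(0,1]$,
$$
\sum_{j=2}^k\frac{\rho^j}{j!}\le\rho^2\sum_{j=0}^k\frac{\rho^j}{j!}\le\rho^2x^{-k}e^{x\rho}.
$$
Choose $x=q/(8d^{d-2})$. By \eqref{rhobound}, $e^{x\rho}\le e^{(u+1)/8}\le2\cdot2^{u/4}$. Assume that $H\ge8\big(1+\log(8d^{d-2})\big)$. Since $r\ge1$, we then have $\log\frac1x\le\frac{Hr}8\le\frac h8$. As $k\le2u/h$, this gives $x^{-k}\le2^{u/4}$. Using the first inequality in \eqref{rhobound} for the factor $\rho^2$, we conclude that
\begin{equation}\label{inner}
\sum_{j=2}^k\frac{\rho^j}{j!}\le2\,m^{4-2d}q^{-2}(u+1)^{2d-2}2^{u/2}.
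\end{equation}
By \eqref{utail} and \eqref{inner}, the left hand side of condition (ii) is at most
\begin{equation}\label{last}
2^d\,\frac KN\,m^{3-d}q^{-2}\sum_{u\ge h}(u+1)^{2d-2}2^{-u/2}.
\end{equation}
We have $m^{3-d}\le1$ and $K/N\le2Aqr\le2A$. The sum in \eqref{last} is at most $C'2^{-h/4}\le C'q^{H/4}$, where $C'$ depends on $d$ but not on $H$. Since $q\le\frac12$ and $H\ge8$, the expression \eqref{last} is at most
$$
2^{d+1}C'A\,q^{H/4-2}\le6\cdot8^dC'H\,2^{2-H/4}.
$$
This is at most 1 if $H$ is large enough in terms of $d$, which proves condition (ii).

Corollary \ref{boost} now gives
$$
\mathbb P(\tau_{m,q}\ge24ANqr)\le P_p(\tau\ge12K)\le16\cdot2^{-K}\le16\cdot2^{-Nq},
$$
which is part (ii) of Theorem \ref{dyadic}. \hfill$\square$

\end{document}
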